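\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\smd}{\underline{\md}\,}

\begin{document}

\begin{center}
{\Large \bf Representation types of $2$-Calabi-Yau maximal tilted algebras}
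\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the endomorphism algebras of two arbitrary maximal rigid objects in a $2$-CY triangulated category. Zhou and Zhu proved that these algebras have the same representation type if the objects are reachable via simple mutations. We show that this fails in general: one mutation can turn finite type into tame infinite type, and tame type into wild type. On the other hand, no reachability is needed if the summands with loops of one object are summands of the other. For any two maximal rigid objects, we prove that the change of index is bi-Lipschitz and has finitely many linear pieces. Hence the density of the $g$-vector fan does not depend on the maximal rigid object.
\end{abstract}

\section{Introduction}

Cluster tilting objects in $2$-Calabi-Yau triangulated categories serve as models for clusters [BMRRT, GLS1, BIRS]. Some $2$-CY categories have maximal rigid objects but no cluster tilting objects. Examples come from hypersurface singularities [BIKR] and from tubes [BMV]. Zhou and Zhu [ZZ] showed that much of cluster tilting theory survives in this situation. All basic maximal rigid objects have the same number of indecomposable summands, they can be mutated, and their endomorphism algebras are Gorenstein of dimension at most $1$. These algebras are called $2$-CY maximal tilted algebras.
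\medskip

It is natural to ask whether their representation type depends only on the category. For cluster tilting objects it does, by a theorem of Krause [Kr]; see also [GLaS]. In a cluster tube, all $2$-CY maximal tilted algebras are of finite type [V, Y]. Further algebras of finite type are studied in [BPR]. The general result of [ZZ, Proposition 4.7] has two hypotheses: the two objects must be joined by mutations, and these mutations must be simple. Both are real restrictions. A mutation at a summand with a loop is never simple, and even cluster tilting objects need not be joined by mutations [Pla2].
\medskip

In this paper we determine what happens when these hypotheses are dropped. The first one can be avoided as long as the loops are left in place. If every indecomposable summand of $R$ with a loop is a summand of $R'$, then $\End R$ and $\End R'$ have the same representation type (Theorem 2.5). The second one cannot be removed. Over any algebraically closed field, a single mutation can change finite type to tame infinite type, and tame type to wild type (Theorem 3.3). So the representation type is not an invariant of the category.

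There is a coarser invariant which needs no hypothesis at all. By [PY], a tame algebra has a dense $g$-vector fan. We prove that for any two maximal rigid objects, the closures of the two fans are related by a bi-Lipschitz homeomorphism with finitely many integral linear pieces (Theorem 4.4). For cluster tilting objects joined by mutations, this follows from the formula of Dehy and Keller [DK]. Our proof uses no mutations. As a consequence, if one $2$-CY maximal tilted algebra of a category is tame, then all of them have dense $g$-vector fans, although some may be wild.

These results do not settle the larger problem of deciding when two maximal rigid objects are reachable from each other. In particular, we make no claim on the reachability conjecture for preprojective algebras [GLS1].
\medskip

Section 2 treats maximal rigid objects which share their summands with loops. In Section 3 we construct the mutations which change the representation type. In Section 4 we compare indices and $g$-vector fans.

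\section{Relations between maximal rigid objects with common loops}

The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. By $\C$ we denote a $\Hom$-finite Krull-Schmidt $k$-linear triangulated category with shift $[1]$. We assume that $\C$ is $2$-CY, that is, there are bifunctorial isomorphisms
$$\Hom(X,Y)\cong D\Hom(Y,X[2]).$$
By functoriality, the corresponding perfect pairing has the form $(f,g)\mapsto t_X(gf)$ for a linear form $t_X$ on $\Hom(X,X[2])$.

For an object $R$, the subcategory $R*R[1]$ consists of the cones of morphisms in $\add R$. We put
$$\cS(R)=\{Y\in\C\mid \Ext^1(R,Y)=0\}.$$
A tame algebra is allowed to be of finite type.

\begin{defn}
An object $R$ is rigid if $\Ext^1(R,R)=0$. A rigid object $R$ is maximal rigid if every rigid object of $\cS(R)$ lies in $\add R$. It is cluster tilting if $\cS(R)=\add R$. An indecomposable summand of a basic object $R$ has a loop if the quiver of $\End R$ has a loop at the corresponding vertex.
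\end{defn}

We use the following known facts.

\begin{prop}
Let $R$ be a basic maximal rigid object of $\C$.
\begin{enumerate}
\item {\rm [BIRS], [ZZ, Corollary 2.5]} Every rigid object lies in $R*R[1]$.
\item {\rm [ZZ, Theorem 2.6]} If $\C$ has a cluster tilting object, then $R$ is cluster tilting.
\item {\rm [ZZ, Corollary 3.3]} If $R=\overline R\oplus X$ with $X$ indecomposable, then $\overline R$ has exactly two indecomposable complements to a maximal rigid object.
\item {\rm [IY]} The functor $\Hom(R,-)$ induces an equivalence
$$(R*R[1])/\add R[1]\simeq\md\End R.$$
\item {\rm [IY]} For a rigid object $N$, the reduction $\Z=\cS(N)/\add N$ is a $2$-CY triangulated category. Its shift $\langle1\rangle$ satisfies $\Hom_\Z(X,Y\langle1\rangle)\cong\Ext^1_\C(X,Y)$. In particular, $X$ is maximal rigid in $\Z$ if and only if $X\oplus N$ is maximal rigid in $\C$.
\end{enumerate}
\end{prop}

We first describe $R*R[1]$ by a factorization property. The argument is a variant of that of [ZZ, Lemma 2.4].

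\begin{lem}
Let $R$ be maximal rigid. An object $Z$ lies in $R*R[1]$ if and only if every morphism from an object of $\cS(R)$ to $Z$ factors through $\add R$.
\end{lem}

\begin{proof}
The condition is necessary because $\Hom(\cS(R),R[1])=0$.

Conversely, complete a right $\add R$-approximation $p$ of $Z$ to a triangle
$$Y\longrightarrow R_0\stackrel{p}{\longrightarrow}Z\longrightarrow Y[1].$$
Then $Y\in\cS(R)$, and the sequence
$$\Hom(Y,R_0)\longrightarrow\Hom(Y,Z)\longrightarrow\Ext^1(Y,Y)\longrightarrow 0$$
is exact. Every morphism $Y\to Z$ factors through $\add R$, hence through $p$. So $Y$ is rigid, and therefore $Y\in\add R$.
\end{proof}

The next lemma and the splitting in the proof of Theorem 2.5 are close to the work of Xu and Ouyang [XO]. They showed that a maximal rigid object without loops in a connected $2$-CY category is cluster tilting.

\begin{lem}
Let $R=\overline R\oplus X$ be basic maximal rigid, where $X$ is indecomposable and has no loop. Let $Y\in\cS(R)$ have no summand isomorphic to $X$. Then all morphisms $Y\to X$ and $X\to Y$ factor through $\add\overline R$.
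\end{lem}

\begin{proof}
We work in $\Z=\cS(\overline R)/\add\overline R$. Since $X$ has no loop, $\End_\Z(X)=k$. The objects $X$, $X\langle1\rangle$ and $X\langle2\rangle$ are indecomposable and maximal rigid in $\Z$. By rigidity, two consecutive ones are not isomorphic. So Proposition 2.2(3) gives $X\langle2\rangle\cong X$.

By the $2$-CY property, composition
$$\Hom_\Z(X,Y)\times\Hom_\Z(Y,X)\longrightarrow\End_\Z(X)=k$$
is then a perfect pairing. If one of the two spaces were nonzero, $X$ would be a summand of $Y$ in $\Z$, and hence in $\C$.
\end{proof}

We also use the theorem of Krause [Kr], in the form applied in [ZZ] and [GLaS]. Let $A$ and $A'$ be finite dimensional algebras, with finite dimensional modules $M$ and $M'$. If the $k$-categories $\md A/\add M$ and $\md A'/\add M'$ are equivalent, then $A$ and $A'$ have the same representation type.

\begin{thm}
Let $R$ and $R'$ be basic maximal rigid objects. Assume that every indecomposable summand of $R$ with a loop is a summand of $R'$. Then
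$$R*R[1]=R'*R'[1],$$
and the algebras $\End R$ and $\End R'$ have the same representation type.
\end{thm}

\begin{proof}
Write $R=N\oplus T$ and $R'=N\oplus T'$, where $N$ is the sum of the common indecomposable summands. Then $T$ and $T'$ are maximal rigid in $\Z=\cS(N)/\add N$. Let $\U$ consist of the objects of $\cS(R)$ without nonzero summands in $\add R$. We use the same letter for its image in $\Z$.
\medskip

(1) Let $Y\in\U$ and let $X$ be an indecomposable summand of $T$. By Lemma 2.4, every morphism $Y\to X$ in $\Z$ factors through the other summands of $T$. So the $\End_\Z(T)$-module $\Hom_\Z(Y,T)$ equals its radical, and is zero. Dually, $\Hom_\Z(T,Y)=0$.
\medskip

(2) For $Y\in\U$ we now have
$$\Ext^1_\Z(Y\langle1\rangle,T)=\Hom_\Z(Y,T)=0,\qquad \Hom_\Z(T,Y\langle1\rangle)=0.$$
Hence $Y\langle1\rangle\in\U$. Dually, $Y\langle-1\rangle\in\U$. It follows that
$$\V=\{Z\in\Z\mid\Hom_\Z(\U,Z)=0\}$$
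is a thick subcategory of $\Z$, and so is a $2$-CY triangulated category. It contains $T$ by (1), and then it contains $T'$ by Proposition 2.2(1).

An object $Z\in\V$ with $\Ext^1_\Z(T,Z)=0$ is the sum of an object of $\add T$ and an object of $\U$, and the latter must be zero. So $T$ is cluster tilting in $\V$. By Proposition 2.2(2), $T'$ is cluster tilting in $\V$ too.
\medskip

(3) Let $Z\in\Z$. A right $\add T$-approximation of $Z$ gives a triangle
$$Y\oplus T_1\longrightarrow T_0\longrightarrow Z\longrightarrow (Y\oplus T_1)\langle1\rangle$$
with $Y\in\U$ and $T_0,T_1\in\add T$. By (1), the first map vanishes on $Y$. Thus $Z$ is the direct sum of $Y\langle1\rangle\in\U$ and an object of $\V$.

Together with (2), this shows that the objects of $\cS(R')$ are exactly the direct sums of objects of $\U$ and of $\add R'$. Moreover, in $\C$ every morphism from $\U$ to $\add R$ or to $\add R'$ factors through $\add N$. By Lemma 2.3, both $R*R[1]$ and $R'*R'[1]$ consist of the objects $Z$ such that all morphisms from $\U$ to $Z$ factor through $\add N$. So they coincide.
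\medskip

(4) By Proposition 2.2(4), the category $(R*R[1])/\add(R[1]\oplus R'[1])$ is equivalent to each of
$$\md\End R/\add\Hom(R,R'[1])\quad\mbox{and}\quad\md\End R'/\add\Hom(R',R[1]).$$
The last assertion follows from Krause's theorem.
\end{proof}

\begin{rem}
Let $X$ and $X^*$ be the two complements of $\overline R$. The mutation is called simple if $\dim\Ext^1(X,X^*)=1$. This space is isomorphic to the endomorphism algebra of $X$ modulo $\add\overline R$. So the mutation is simple exactly when $X$ has no loop. Thus Theorem 2.5 contains the invariance of $R*R[1]$ under simple mutations {\rm [Pla1, Y]}, as well as {\rm [ZZ, Proposition 4.7(3)]}.
\end{rem}

\section{Mutations which change the representation type}

Let $\Pi$ be the preprojective algebra of a Dynkin quiver with at least two vertices. It is selfinjective, and its third syzygy as a bimodule is the inverse of the invertible bimodule $D\Pi$; see [BBK]. Its stable category $\smd\Pi$ is $2$-CY and has cluster tilting objects [GLS1].

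Put $S=k[\varepsilon]/(\varepsilon^2)$ and $\Lambda=\Pi\otimes S$, where unadorned tensor products are over $k$. Let $\E$ be the category of finite dimensional $\Lambda$-modules which are free over $S$. We denote by $\C_\Pi$ its image in $\smd\Lambda$.

The algebra $\Lambda$ is a generalized preprojective algebra in the sense of [GLS2], and $\E$ is its category of locally free modules. The symmetry of $\Ext^1$ for such modules is proved there. In our case there is a short argument, which we include.

\begin{lem}
The category $\C_\Pi$ is a $2$-CY triangulated category.
\end{lem}

\begin{proof}
Both $\Lambda$ and $S$ are selfinjective. The category $\E$ contains the projective $\Lambda$-modules and is closed under summands. If two terms of a short exact sequence lie in $\E$, so does the third. Hence $\C_\Pi$ is a thick subcategory of $\smd\Lambda$.

The Serre functor of $\smd\Lambda$ is $\Omega\nu$, where $\nu=D\Lambda\otimes_\Lambda-$. Since $S$ is symmetric, $\nu\cong D\Pi\otimes_\Pi-$.

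Let $M\in\E$. Tensoring a projective bimodule resolution of $\Pi$ with $M$ over $\Pi$ gives a resolution of $M$ by sums of modules $\Pi e_i\otimes e_jM$. These are projective over $\Lambda$, because $e_jM$ is free over $S$. So $\Omega^3\cong\nu^{-1}$ on $\C_\Pi$, and the Serre functor restricts to $\Omega^{-2}=[2]$.
\end{proof}

For $\Pi$-modules $M$ and $M'$, the modules $M\otimes S$ and $M'\otimes S$ lie in $\E$. Tensoring a complete resolution of $M$ with $S$ gives
\begin{equation}\label{base}
\Hom_{\C_\Pi}(M\otimes S,(M'\otimes S)[i])\cong\underline{\Hom}_\Pi(M,M'[i])\otimes S,
\end{equation}
compatibly with composition. The next result says that no new rigid objects appear.

\begin{prop}
The assignment $M\mapsto M\otimes S$ is a bijection between the isomorphism classes of rigid objects of $\smd\Pi$ and those of $\C_\Pi$. It preserves indecomposability. Hence the maximal rigid objects of $\C_\Pi$ are the objects $T\otimes S$ with $T$ cluster tilting in $\smd\Pi$. This correspondence commutes with mutation, and
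$$\End_{\C_\Pi}(T\otimes S)\cong\underline{\End}_\Pi(T)\otimes S.$$
\end{prop}

\begin{proof}
If $M$ is indecomposable, then $\End_\Lambda(M\otimes S)=\End_\Pi(M)\otimes S$ is local. The restriction of $M\otimes S$ to $\Pi$ is $M\oplus M$, so it determines $M$. By (\ref{base}), $M$ is rigid if and only if $M\otimes S$ is. It remains to show that every rigid $X\in\E$ has the form $M\otimes S$.

For $c\in k^*$, let $X_c$ be the module obtained from $X$ by multiplying the action of $\varepsilon$ by $c$. Since $\Ext^1_\Lambda(X,X)=0$, the orbit of $X$ in the module variety is open, by Voigt's lemma. So $X_c\cong X$ for all but finitely many $c$. These $c$ form a subgroup of $k^*$, which must then be $k^*$. In particular $X_{-1}\cong X$.

Let $X|$ be the restriction of $X$ to $\Pi$. There is an exact sequence of $\Lambda$-modules
$$0\longrightarrow X_{-1}\stackrel{\iota}{\longrightarrow}X|\otimes S\stackrel{\pi}{\longrightarrow}X\longrightarrow0,$$
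where $\iota(x)=x\otimes\varepsilon-\varepsilon x\otimes1$ and $\pi(x\otimes s)=sx$. It splits, because $X_{-1}\cong X$ and $X$ is rigid. Thus $X$ is a summand of $X|\otimes S$. Decomposing $X|$ into indecomposables and using the Krull-Schmidt theorem, we get $X\cong M\otimes S$ for a summand $M$ of $X|$.

The remaining assertions follow from (\ref{base}) and Proposition 2.2(2).
\end{proof}

Let $\vec A_n$ be the quiver $1\to2\to\cdots\to n$. Then $k\vec A_n\otimes S$ is the algebra of triangular $n\times n$ matrices over $S$. We need three classical facts.
\begin{enumerate}
\item[(a)] The algebra $k\vec A_3\otimes S$ is of finite type, and $k\vec A_4\otimes S$ is tame [Sk, LS].
\item[(b)] Special biserial algebras are tame [WW].
\item[(c)] An algebra is of infinite type if its separated quiver has a component which is not Dynkin. It is wild if there is a component which is neither Dynkin nor Euclidean.
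\end{enumerate}
Here the separated quiver has two vertices $i,i'$ for every vertex $i$ of the quiver, and an arrow $i\to j'$ for every arrow $i\to j$.

\begin{thm}
Over every algebraically closed field the following hold.
\begin{enumerate}
\item There is a $2$-CY triangulated category with maximal rigid objects $R,R'$ related by one mutation, such that $\End R$ is of finite type and $\End R'$ is tame of infinite type.
\item There is a $2$-CY triangulated category with maximal rigid objects $R,R'$ related by one mutation, such that $\End R$ is tame and $\End R'$ is wild.
\end{enumerate}
\end{thm}

\begin{proof}
For $\Pi$ of type $A_3$ and $A_4$, the category $\smd\Pi$ is the cluster category of type $A_3$ and $D_6$ respectively [GLS1, KR]. In a cluster category, mutation of cluster tilting objects induces quiver mutation [BMR].
\medskip

(1) Let $\Pi$ be of type $A_3$. Choose a cluster tilting object $T$ with $\underline{\End}\,T=k\vec A_3$, and let $T'$ be its mutation at the vertex $2$. Then $\underline{\End}\,T'$ is given by an oriented $3$-cycle in which all paths of length two vanish.

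By Proposition 3.2, $R=T\otimes S$ and $R'=T'\otimes S$ are maximal rigid in $\C_\Pi$ and are related by one mutation. The algebra $\End R=k\vec A_3\otimes S$ is of finite type by (a).

The algebra $\End R'$ has vertices $i\in\mathbb Z/3$, arrows $\alpha:i\to i+1$, and a loop $\varepsilon$ at each vertex. Its relations are
$$\alpha^2=0,\qquad\varepsilon^2=0,\qquad\alpha\varepsilon=\varepsilon\alpha.$$
It is special biserial, hence tame by (b). Its separated quiver is a hexagon, so it is of infinite type by (c).
\medskip

(2) Let $\Pi$ be of type $A_4$. Choose a quiver $Q$ of type $D_6$ which contains $\vec A_4$ as a full subquiver, and a cluster tilting object $T$ with $\underline{\End}\,T=kQ$. Let $T'$ be its mutation at the vertex $2$ of $\vec A_4$. Let $N$ be the sum of the two summands of $T$ at the vertices outside $\vec A_4$.

Consider the reduction of $\C_\Pi$ at $N\otimes S$. By Proposition 2.2(5), the images $R$ and $R'$ of $T\otimes S$ and $T'\otimes S$ are maximal rigid there, and they are related by one mutation. Their endomorphism algebras are obtained by factoring out the ideal generated by the idempotent of $N\otimes S$. So $\End R=k\vec A_4\otimes S$, which is tame by (a).

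The quiver of $\End R'$ consists of the cycle $1\to3\to2\to1$, the arrow $3\to4$, and a loop at every vertex. Its separated quiver contains the hexagon with consecutive vertices $1,3',3,2',2,1'$ and the further arrow $3\to4'$. Hence $\End R'$ is wild by (c).
\end{proof}

\begin{rem}
In both examples the exchanged summands satisfy $\dim\Ext^1(X,X^*)=2$, by {\rm (\ref{base})}. So the conclusion of {\rm [ZZ, Proposition 4.7(3)]} already fails for the smallest dimension which it excludes. The examples also show that in Theorem 2.5 one cannot allow even one summand with a loop to be replaced.
\end{rem}

\section{Indices and $g$-vector fans of maximal rigid objects}

We return to an arbitrary $2$-CY triangulated category $\C$. Let $R$ be a basic maximal rigid object. The split Grothendieck group $K_0(R)$ of $\add R$ has the indecomposable summands of $R$ as a basis. We write $\|\cdot\|$ for the $\ell^1$-norm on $K_0(R)_{\mathbb R}$ in this basis.

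For a rigid object $Z$, choose a triangle
\begin{equation}\label{pres}
R_1\stackrel{\varphi}{\longrightarrow}R_0\stackrel{p}{\longrightarrow}Z\stackrel{q}{\longrightarrow}R_1[1]
\end{equation}
with $R_0,R_1\in\add R$. The index of $Z$ is $\ind_R(Z)=[R_0]-[R_1]$. By [ZZ, Proposition 3.5 and Theorem 3.6], the indices of the non-isomorphic indecomposable summands of a rigid object are linearly independent, and for a maximal rigid object they form a basis of $K_0(R)$. In particular, every rigid object lies in $\add T$ for some maximal rigid $T$.

\begin{defn}
For a maximal rigid object $T$, let $C_R(T)\subset K_0(R)_{\mathbb R}$ be the cone spanned by the indices of its indecomposable summands. We denote by $\Sigma(R)$ the union of all these cones.
\end{defn}

Rigid objects of $\C$ correspond to $\tau$-rigid pairs over $\End R$, and indices correspond to $g$-vectors [AIR, CZZ]. So $\Sigma(R)$ is the support of the $g$-vector fan of $\End R$, and it depends only on this algebra.

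The first lemma is due to Dehy and Keller [DK] in the cluster tilting case. Their proof applies here.

\begin{lem}
In any triangle {\rm (\ref{pres})} with $Z$ rigid, the orbit of $\varphi$ under $\Aut R_0\times\Aut R_1$ is open in $\Hom(R_1,R_0)$. If $\varphi$ lies in the radical, then $R_0$ and $R_1$ have no common indecomposable summand.
\end{lem}

\begin{proof}
Let $\psi:R_1\to R_0$. Since $Z$ is rigid, $p\psi\circ q[-1]=0$. So $p\psi=c\varphi$ for some $c:R_0\to Z$. Since $R$ is rigid, $c=pa$ for some $a\in\End R_0$. Then $p(\psi-a\varphi)=0$, and therefore
$$\psi=a\varphi+\varphi b$$
for some $b\in\End R_1$. Thus the differential of the orbit map is surjective, and the orbit is open. If $\varphi$ is radical, the same formula shows that every morphism $R_1\to R_0$ is radical.
\end{proof}

The following lemma takes the place of a sequence of mutations. It says that two rigid objects with nearby indices differ by two triangles whose third terms are small.

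\begin{lem}
Let $Z,Z'$ be rigid objects with $\ind_R(Z')-\ind_R(Z)=[P]-[Q]$, where $P,Q\in\add R$. Then there are an object $Z''$ and triangles
$$P\longrightarrow Z''\longrightarrow Z\longrightarrow P[1],\qquad Q\longrightarrow Z''\longrightarrow Z'\longrightarrow Q[1].$$
\end{lem}

\begin{proof}
Let $\varphi:R_1\to R_0$ and $\varphi':R_3\to R_2$ be morphisms in $\add R$ with cones $Z$ and $Z'$. By assumption,
$$R_2\oplus R_1\oplus Q\cong R_0\oplus R_3\oplus P.$$
Add the identity of $R_3$ to $\varphi$, and the identity of $R_1\oplus Q$ to $\varphi'$. This does not change the cones. After renaming, we may assume that
$$\varphi:R_1\longrightarrow R_0,\qquad\varphi':R_1\oplus Q\longrightarrow R_0\oplus P.$$

Consider the projection
$$\Hom(R_1\oplus Q,R_0\oplus P)\longrightarrow\Hom(R_1,R_0).$$
By Lemma 4.2, the orbit of $\varphi'$ and the preimage of the orbit of $\varphi$ are nonempty open subsets of the same affine space. So they have a common point $\psi$. The cone of $\psi$ is $Z'$, and the cone of its component $R_1\to R_0$ is $Z$.

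Let $Z''$ be the cone of the restriction $R_1\to R_0\oplus P$ of $\psi$. The octahedral axiom for $R_1\to R_0\oplus P\to R_0$ gives the first triangle. The octahedral axiom for $R_1\to R_1\oplus Q\to R_0\oplus P$ gives the second.
\end{proof}

We come to the main result of this section.

\begin{thm}
Let $R$ and $R'$ be any two basic maximal rigid objects of $\C$.
\begin{enumerate}
\item There is a constant $L$ such that all rigid objects $Z,Z'$ satisfy
$$\|\ind_{R'}(Z)-\ind_{R'}(Z')\|\leq L\,\|\ind_R(Z)-\ind_R(Z')\|.$$
\item The assignment $\ind_R(Z)\mapsto\ind_{R'}(Z)$ extends to a positively homogeneous bi-Lipschitz homeomorphism
$$\Phi:\overline{\Sigma(R)}\longrightarrow\overline{\Sigma(R')}.$$
It maps each cone $C_R(T)$ linearly onto $C_{R'}(T)$.
\item There are finitely many group isomorphisms $L_1,\dots,L_m:K_0(R)\to K_0(R')$ such that $\Phi(\theta)\in\{L_1\theta,\dots,L_m\theta\}$ for every $\theta\in\overline{\Sigma(R)}$.
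\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $R'=N\oplus X$ with $X$ indecomposable, and let $g(Z)$ be the coefficient of $[X]$ in $\ind_{R'}(Z)$. It is enough to bound $|g(Z)-g(Z')|$.

Choose a left $\add N$-approximation $X\to B$ and a right $\add N$-approximation $B'\to X$. For any object $W$ of $\C$, put
\begin{align*}
F(W)&=\Coker\bigl(\Hom(B,W)\to\Hom(X,W)\bigr),\\
G(W)&=\Coker\bigl(\Hom(W,B'[1])\to\Hom(W,X[1])\bigr).
\end{align*}
Then $F(N)=0$ and $G(N[1])=0$. Both $F(X)$ and $G(X[1])$ are isomorphic to $\End X$ modulo the morphisms factoring through $\add N$. Let $d>0$ be their common dimension.

For a rigid object $Z$, choose a triangle $R'_1\to R'_0\to Z\to R'_1[1]$ with $R'_0,R'_1\in\add R'$ and with radical first map. Since $R'$ is rigid, we have exact sequences
$$F(R'_1)\to F(R'_0)\to F(Z)\to0,\qquad G(R'_0[1])\to G(R'_1[1])\to G(Z)\to0.$$
By Lemma 4.2, $X$ occurs in at most one of $R'_0$ and $R'_1$. So the first map of each sequence is zero, and
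\begin{equation}\label{coef}
d\cdot g(Z)=\dim F(Z)-\dim G(Z).
\end{equation}

Next we estimate how $F$ changes along an arbitrary triangle $V\to W'\to W\to V[1]$. Let
$$\alpha:\Hom(B,W')\to\Hom(B,W),\qquad\beta:\Hom(X,W')\to\Hom(X,W)$$
be the induced maps. The cokernel of $F(W')\to F(W)$ is a quotient of $\Coker\beta$. Its kernel has dimension at most $\dim\Ker\beta+\dim\Coker\alpha$. The long exact sequences of the triangle therefore give
$$|\dim F(W')-\dim F(W)|\leq\dim\Hom(X\oplus B,V\oplus V[1]).$$
Dually,
$$|\dim G(W')-\dim G(W)|\leq\dim\Hom(V\oplus V[1],X[1]\oplus B'[1]).$$
Both bounds are additive in $V$. Hence there is a constant $c$, depending only on $R$ and $R'$, such that both are at most $c\,\|[V]\|$ for all $V\in\add R$.

Now write $\ind_R(Z')-\ind_R(Z)=[P]-[Q]$, where $P$ and $Q$ have no common indecomposable summand. We apply the two estimates to the triangles of Lemma 4.3. The object $Z''$ need not be rigid, but the estimates hold for all objects. With (\ref{coef}) we obtain
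$$d\,|g(Z)-g(Z')|\leq2c\,(\|[P]\|+\|[Q]\|)=2c\,\|\ind_R(Z)-\ind_R(Z')\|.$$
\medskip

(2) The rational points of $\Sigma(R)$ are the points $\ind_R(Z)/a$ with $Z$ rigid and $a$ a positive integer. Put
$$\Phi(\ind_R(Z)/a)=\ind_{R'}(Z)/a.$$
Given two such points $\ind_R(Z)/a$ and $\ind_R(Z')/b$, apply (1) to $Z^{\oplus b}$ and $Z'^{\oplus a}$. This shows that $\Phi$ is well defined and Lipschitz with constant $L$.

The rational points are dense in $\Sigma(R)$. So $\Phi$ extends to a Lipschitz map $\overline{\Sigma(R)}\to\overline{\Sigma(R')}$, which is positively homogeneous. Exchanging $R$ and $R'$ gives a Lipschitz inverse. Since indices are additive on direct sums, $\Phi$ maps $C_R(T)$ linearly onto $C_{R'}(T)$.
\medskip

(3) Let $L_T$ be the linear map which agrees with $\Phi$ on $C_R(T)$. It sends a basis of $K_0(R)$ to a basis of $K_0(R')$, so it is an isomorphism of these groups. The cone $C_R(T)$ has nonempty interior, so the operator norm of $L_T$ is at most $L$. Only finitely many integer matrices satisfy this bound. Let $L_1,\dots,L_m$ be those which occur.

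The set of $\theta\in\overline{\Sigma(R)}$ with $\Phi(\theta)\in\{L_1\theta,\dots,L_m\theta\}$ is closed and contains $\Sigma(R)$. Hence it is all of $\overline{\Sigma(R)}$.
\end{proof}

For cluster algebras, the density of the $g$-vector fan is known to be invariant under mutation of the initial seed; see [PY, Yu]. The theorem gives the following statement, in which the two objects need not be related by mutations.

\begin{cor}
Each of the following properties holds either for all basic maximal rigid objects $R$ of $\C$ or for none.
\begin{enumerate}
\item The $g$-vector fan of $\End R$ is dense.
\item The complement of the $g$-vector fan of $\End R$ has measure zero.
\item The $g$-vector fan of $\End R$ contains every integral vector.
\end{enumerate}
In particular, if $\End R$ is tame for one maximal rigid object $R$, then $\End R'$ has a dense $g$-vector fan for every maximal rigid object $R'$.
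\end{cor}

\begin{proof}
Suppose that $\Sigma(R)$ is dense. Then $\Phi$ is an injective continuous map from $K_0(R)_{\mathbb R}$ to $K_0(R')_{\mathbb R}$, and these spaces have the same dimension. By invariance of domain, its image is open. The image is also closed, since it equals $\overline{\Sigma(R')}$. So it is the whole space, which proves the claim for (1).

Each of (2) and (3) implies (1). In these cases $\Phi$ is therefore a bi-Lipschitz homeomorphism of the whole spaces, and it maps the complement of $\Sigma(R)$ onto the complement of $\Sigma(R')$. Lipschitz maps between spaces of the same dimension preserve null sets. This proves the claim for (2).

Suppose that (3) holds for $R$. Let $\theta'\in K_0(R')$ and $\theta=\Phi^{-1}(\theta')$. By Theorem 4.4(3), $\theta=L_j^{-1}\theta'$ for some $j$. So $\theta$ is integral and lies in $\Sigma(R)$. Hence $\theta'\in\Sigma(R')$.

The last assertion follows because tame algebras have dense $g$-vector fans [PY].
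\end{proof}

\begin{rem}
By Theorem 3.3(2), the last assertion cannot be strengthened to say that $\End R'$ is tame. We do not know whether one category can have both a $2$-CY maximal tilted algebra of finite type and a wild one.
\end{rem}

\end{document}
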